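\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rm}{\mathbb R}\newcommand{\Cm}{\mathbb C}
\newcommand{\Zm}{\mathbb Z}\newcommand{\Tm}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\Pm}{\mathbb P}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\mK}{\mathcal K}\newcommand{\mB}{\mathcal B}
\newcommand{\mU}{\mathcal U}\newcommand{\mW}{\mathcal W}
\newcommand{\mL}{\mathcal L}\newcommand{\mN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\rank}{rank}
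\DeclareMathOperator{\ran}{ran}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sign}

\title{Quantized transmission of edge states through random slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of two-dimensional Dirac operators with domain walls, perturbed on a slab of length $L$ by a bounded ergodic potential of arbitrary strength. A $\Zm$ or $\Zm_2$ index bounds the conductance of the slab from below. We prove that, at almost every energy, the conductance converges almost surely and exponentially fast to an integer, the smallest number of reflectionless channels of a finite slab. All evanescent modes are retained and no diffusion limit is taken. The assumption on the law of the potential is, roughly, that it allows the potential to vanish on long stretches.

For Anderson potentials that couple all spinor components, including those with finitely supported distributions, the limit equals the index. We also determine the exact multiplicity of the absolutely continuous spectrum of the infinite edge. For distributions with a density, convergence holds at every energy outside an explicit countable set, and under a further support condition at every energy other than the thresholds.
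\end{abstract}

\section{Introduction}

An interface between two topological insulators carries edge modes that no perturbation can block entirely. It usually carries other propagating modes as well, and randomness mixes the two kinds. One expects a long random slab to transmit exactly as many channels as the topology requires, while the remaining ones localize. The objective of this paper is to prove this for the Dirac model of such an interface.

\medskip
{\bf Earlier results.} The model is that of Bal \cite{Bal}. It has $M$ protected modes moving one way and $N$ moving the other way. Bal shows that the conductance is at least $M-N$, and at least $M$ mod $2$ under fermionic time reversal symmetry (TRS). His Theorems 6.2 and 6.4 show that these values are approached as the slab grows, under three restrictions. The perturbation is non-local and does not couple to evanescent modes. It couples the propagating modes only in groups of two or three. A diffusion limit is taken before the long slab limit. The lower bounds were later extended to local potentials \cite{CB,BW}, and \cite{BW} gives numerical evidence for localization.

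More is known for one-dimensional systems with finitely many channels, where the theory of random matrix products \cite{GM} and Kotani theory \cite{KS} apply. Sadel and Schulz-Baldes \cite{SSB} prove that sufficiently coupled TRS systems with an odd number of channels have exactly one conducting channel. Boumaza and Zalczer \cite{BZ} give localization criteria in terms of the Furstenberg group; see also the survey \cite{Bou}. Random phase descriptions of perfectly conducting channels appear in \cite{TW,LSS}. These works rely on finite transfer matrices, which the two-dimensional operator does not have. For two-dimensional edges, a non-trivial index is known to force absolutely continuous spectrum \cite{BoW,BoC,DSZ}. Becker and Yang \cite{BY} bound its multiplicity from below by the index, even in a mobility gap, and leave the exact multiplicity undetermined. We know of no matching upper bound on the conductance or on the multiplicity for the two-dimensional model at arbitrary energy and disorder.

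\medskip
{\bf Quantized transmission.} We prove such upper bounds, without the three restrictions above. Theorem \ref{thm:main} states that the conductance converges exponentially to an integer $d(E)$ for almost every energy $E$, and computes the absolutely continuous multiplicity. It requires no independence, regularity or irreducibility of the disorder, and treats both symmetry classes at once. Theorem \ref{thm:fixed} is the version at a fixed energy. Theorem \ref{thm:anderson} identifies $d(E)$ for Anderson potentials. For example, consider a single domain wall with a scalar potential that takes bounded, non-constant, i.i.d.\ values on unit squares. Its conductance tends to $1$ at almost every energy, however many modes propagate.

\medskip
{\bf Method.} We first build nearly opaque slabs. Appending a scatterer after a free stretch with a random phase lowers the mean conductance, and does so strictly until only $d(E)$ channels remain. A long random slab contains such an opaque piece with high probability. Local bounds on the Green's function prevent resonances from undoing its effect, and near-subadditivity then gives the exponential rate.

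Several ingredients have well-known predecessors. Phase averaging in the composition of scatterers goes back to \cite{ATAF}. Barriers are used to exclude absolutely continuous spectrum in \cite{SS}. Reflection coefficients give a criterion for one-dimensional Bernoulli localization in \cite{DSS}. Our Green's function bounds adapt the fractional moment estimates of \cite{AM,AENSS}, and the last step is a variant of the almost subadditive ergodic theorem \cite{Der}.

\section{Edge Hamiltonians}\label{sec:H}

{\bf Unperturbed Hamiltonian.} As in \cite{Bal}, let $m_\tau(x)$ and $m_o(x)$ be smooth, with $|m_\alpha|$ comparable to $|x|$ and $m_\alpha'/m_\alpha\to0$ at infinity. We assume $m_\tau\to\pm\infty$ and $m_o\to+\infty$ as $x\to\pm\infty$. With $D_y=-i\partial_y$ and $\fa_\alpha=\partial_x+m_\alpha$, set
\[
K_\alpha=\begin{pmatrix}0&\fa_\alpha^*\\ \fa_\alpha&0\end{pmatrix},\qquad
h_\alpha=\sigma_3D_y+K_\alpha,\qquad \bar h_\alpha=-\sigma_3D_y+K_\alpha,
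\]
\[
H_0=h_\tau^{\oplus M}\oplus h_o^{\oplus M_o}\oplus\bar h_\tau^{\oplus N}\oplus\bar h_o^{\oplus N_o}=:\Sigma D_y+K .
\]
The operator $K$ is self-adjoint on $\mK=L^2(\Rm_x;\Cm^{\mN})$ and anticommutes with the constant involution $\Sigma$. By comparison with the harmonic oscillator, it has $O(r^2)$ eigenvalues in $[-r,r]$. Since $H_0^2=D_y^2+K^2$, the Kato--Seiler--Simon inequality gives
\begin{equation}\label{eq:S4}
\vt(y)(H_0-i)^{-1}\in\fS_4\quad\text{for bounded, compactly supported }\vt ,
\end{equation}
where $\fS_r$ is the Schatten class.

The kernel of $K_o$ is trivial, and that of $K_\tau$ is spanned by a normalized vector $(\nu_0,0)$ with $\nu_0>0$. Each eigenvalue $\eta>0$ of $|K_\alpha|$ has an orthonormal basis $(\nu,0),(0,\mu)$ of real eigenfunctions with $\fa_\alpha\nu=\eta\mu$ and $\fa_\alpha^*\mu=\eta\nu$. By uniqueness for this differential system, $\nu^2+\mu^2$ never vanishes.

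In the {\em TRS class}, $M=N$, $M_o=N_o$, and all potentials commute with $\theta=(i\sigma_2\otimes I)\mathcal C$. Here $\mathcal C$ is complex conjugation and $\sigma_2$ exchanges the blocks $h$ and $\bar h$. We define the index
\[
\iota=\max(M-N,0)\ \text{ in the general class},\qquad \iota=M\bmod 2\ \text{ in the TRS class}.
\]

\medskip
{\bf Random potentials.} Let $\chi_j$ be the indicator of the cell $j\le y\le j+1$. Fix $\kappa>0$. Let $\mB$ be the set of self-adjoint operators on $L^2([0,1];\mK)$ of norm at most $\kappa$ that commute with functions of $y$. It is compact and metrizable in the weak operator topology. Multiplications by Hermitian matrices $V(x,y)$ form a closed subset, and we call them {\em local}.

A sequence $(V_n)\in\mB^\Zm$ defines a potential $V$, with $V_n$ acting in cell $n$. A {\em word} is a finite sequence, viewed as a potential that vanishes outside a slab. We write $V_{[a,b]}$ for the restriction of $V$ to $a\le y\le b$. For a stationary random sequence, a word of length $\ell$ is {\em admissible} if it lies in the support of the law of $(V_0,\dots,V_{\ell-1})$.

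\begin{hypothesis}\label{hyp:erg}
The sequence $(V_n)$ is stationary and ergodic. If $W$ and $W'$ are admissible, then so is the concatenation $W0^nW'$ for all large $n$.
\end{hypothesis}
For i.i.d.\ cells, this only says that $0$ is in the support of $V_0$. Subwords of admissible words are admissible, so the hypothesis also makes $0^nW0^n$ admissible. The next hypothesis is used only at fixed energy.

\begin{hypothesis}\label{hyp:reg}
The $V_n$ are local and i.i.d. There are a bounded local cell potential $u\ge0$, positive definite on some non-empty open set, and a finite measure $\mathsf Q$ on bounded local cell potentials, such that for all Borel sets $A$,
\[
\Pm(V_0\in A)\le\int\big|\{s\in[-1,1]:W+su\in A\}\big|\,d\mathsf Q(W).
\]
\end{hypothesis}
Thus one coupling constant per cell has a bounded density. The support of $u$ may be arbitrarily small.

\section{Scattering theory}\label{sec:scat}

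\subsection{Propagating modes}
The {\em thresholds} are the non-zero eigenvalues of $K$, and the {\em bands} are the components of their complement in $\Rm$. For $E$ in a band, an eigenvalue $\eta$ of $|K|$ is {\em open} if $\eta=0$ or $\eta<|E|$. We then set $\zeta_\eta=\sgn(E)\sqrt{E^2-\eta^2}$.

For open $\eta>0$, a block $h_\alpha$ has the modes
\begin{equation}\label{eq:modes}
\varphi^\pm=e^{\pm i\zeta_\eta y}(c_\pm\nu,c_\mp\mu),\qquad c_\pm^2=\tfrac12\big(E/\zeta_\eta\pm1\big),\qquad c_+c_-=\eta/(2\zeta_\eta).
\end{equation}
In a block $\bar h_\alpha$, the two spinors are exchanged. Each $h_\tau$ also has the mode $\varphi^+=e^{iEy}(\nu_0,0)$, and each $\bar h_\tau$ has $\varphi^-=e^{-iEy}(\nu_0,0)$.

We collect the modes as the columns of $\Phi_+(y):\Cm^p\to\mK$ and $\Phi_-(y):\Cm^q\to\mK$, so that $p-q=M-N$. The matrix $\Phi=(\Phi_+,\Phi_-)$ satisfies $\Phi^*\Sigma\Phi=\mathsf J:={\rm Diag}(I_p,-I_q)$. We write $F_\pm f=\int\Phi_\pm(y)^*f(y)dy$ and $F=(F_+,F_-)$.

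Let $\Tm$ be the torus of families $(w_\eta)$ of unimodular numbers indexed by the distinct open $\eta$. It acts diagonally on $\Cm^p$ and $\Cm^q$. With $U=(e^{i\zeta_\eta})\in\Tm$, we have $\Phi_\pm(y+n)=\Phi_\pm(y)U^{\pm n}$.

We call $E$ {\em non-resonant} if it lies in a band and $2\pi$ and the $\zeta_\eta$ are rationally independent. Then $U^n$ is equidistributed in $\Tm$. The functions $1$ and $\zeta_\eta(E)$ are linearly independent and analytic on each band, so all but countably many energies are non-resonant.

For $\im z>0$, the resolvent $G_0=(H_0-z)^{-1}$ has the kernel
\[
\frac i2\Big(\sgn(y-y')\Sigma+\frac{K+z}{\zeta}\Big)e^{i\zeta|y-y'|},\qquad \zeta=(z^2-K^2)^{1/2},\quad\im\zeta>0 .
\]
Restricted to bounded intervals in $y$, it is compact and continues analytically across each band. At $z=E$,
\begin{equation}\label{eq:G0}
G_0(y,y')=i\Phi_\pm(y)\Phi_\pm(y')^*+G_0^{\rm ev}(y-y')\quad\text{for }\pm(y-y')>0 .
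\end{equation}
Here $G_0^{\rm ev}$ is the self-adjoint inverse of $H_0-E$ on the evanescent modes, and its kernel decays exponentially in norm. In particular, $G_0-G_0^*=iF^*F$.

\subsection{Scattering matrix}
We call $E$ {\em regular} for a word $W$ if $1+WG_0$ is invertible on the slab. By the analytic Fredholm theorem, the other energies are discrete in each band. At a regular energy, set
\[
\Theta=(1+WG_0)^{-1}W,\qquad G_W=G_0-G_0\Theta G_0,\qquad \Psi=(1-G_0\Theta)F^* .
\]
Then $G_W$ is the boundary value of the resolvent, $G_W-G_W^*=i\Psi\Psi^*$, and $\Psi a$ is the scattering state with incoming amplitudes $a$. Its outgoing amplitudes are $Sa$, where
\[
S=1-iF\Theta F^*=\begin{pmatrix}T_+&R_-\\R_+&T_-\end{pmatrix}.
\]
This matrix is unitary because $\Theta-\Theta^*=-i\Theta^*F^*F\Theta$. The conductance is
\[
g(W,E)=\Tr T_+^*T_+=p-\|R_+\|_2^2\ \ge\ \dim\ker R_+ .
\]
We set $g=p$ at energies that are not regular.

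On a bounded interval, write $G_0=A_1A_2$ with both factors compact. Then $G_W=A_1(1+A_2WA_1)^{-1}A_2$. Hence regularity is an open condition on $W\in\mB^\ell$, and $\chi_jG_W\chi_k$ is norm continuous in $W$ at regular energies.

We recall why $\dim\ker R_+\ge\iota$ \cite{Bal,BW}. In general, $R_+$ is a $q\times p$ matrix. In the TRS class, $\theta\Theta\theta^{-1}=\Theta^*$ and $\theta^2=-1$. Thus $R_+$ is antisymmetric in the bases $\varphi^+$ and $\theta\varphi^+$, and its size $p$ has the parity of $M$.

\subsection{Cutting a slab}
For two potentials $V,\tilde V$ and a Lipschitz cutoff $\vt(y)$, the resolvents satisfy
\begin{equation}\label{eq:cut}
\vt G_V=G_{\tilde V}\vt+G_{\tilde V}BG_V,\qquad G_V\vt=\vt G_{\tilde V}+G_VB^*G_{\tilde V},\qquad B=-i\vt'\Sigma+\vt(\tilde V-V).
\end{equation}
Our cutoffs are affine in each cell and equal to $0$ or $1$ at the integers, and $B$ is supported in at most two cells. The identities therefore pass to boundary values.

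Write $G_{[a,b]}$ for the Green's function of $V_{[a,b]}$. For $b-a\ge2$, define the end-to-end operator
\[
t(a,b)=\chi_{b-1}G_{[a,b]}\chi_a .
\]
Below, $B$ and $B'$ denote operators of norm at most $1$. Use the first identity in \eqref{eq:cut} with a cutoff rising in cell $c$, and then the second with a cutoff falling in cell $c-1$. This gives
\begin{equation}\label{eq:split}
t(a,b)=t(c,b)\,B\,\chi_cG_{[a,b]}\chi_{c-1}\,B'\,t(a,c).
\end{equation}
Next let $e-c\ge2$. Suppose that $V'=V$ for $y>c$ and $V''=V'$ for $y<e$. Cutoffs in the cells $c$ and $e-1$ give, for $k<c$ and $j\ge e$,
\begin{equation}\label{eq:insert}
\chi_jG_V\chi_k=(\chi_jG_{V'}\chi_{e-1})\,B'\,(\chi_{e-1}G_{V''}\chi_c)\,B\,(\chi_cG_V\chi_k).
\end{equation}
Finally, \eqref{eq:G0} shows that
\[
T_+=-i\int_b^{b+1}\!\!\int_{a-1}^a\Phi_+(y)^*\Sigma\,G_{[a,b]}(y,y')\,\Sigma\Phi_+(y')\,dy'dy .
\]
Apply \eqref{eq:cut} with $\tilde V=0$ in the two end cells of the slab. We obtain
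\begin{equation}\label{eq:Tt}
T_+=A\,t(a,b)\,A',\qquad \|A\|,\|A'\|\le C(E,\kappa).
\end{equation}

\section{Transmitting and localizing channels}\label{sec:main}

Let $g_L(E)=g(V_{[0,L]},E)$, and define
\[
d(E)=\min\{\dim\ker R_+(W,E):\ W\text{ admissible},\ E\text{ regular for }W\}\ \ge\ \iota .
\]

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:erg}. For almost every $E$ there is $\gamma(E)>0$ such that, almost surely,
\begin{equation}\label{eq:main}
d(E)\le g_L(E)\le d(E)+e^{-\gamma(E)L}\qquad\text{for all large }L .
\end{equation}
Moreover, almost surely, the absolutely continuous spectrum of $H_0+V$ has multiplicity $2d(E)-(M-N)$ at almost every $E$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
Assume Hypotheses \ref{hyp:erg} and \ref{hyp:reg}.

(i) The estimate \eqref{eq:main} holds at every non-resonant energy.

(ii) Suppose that the support of $V_0$ contains all sufficiently small local potentials of its symmetry class that depend on $y$ only. Then \eqref{eq:main} holds at every energy other than the thresholds, and $d(E)=\iota$.
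\end{theorem}

We now consider the Anderson potential
\begin{equation}\label{eq:anderson}
V(x,y)=\sum_{j\in\Zm^2}u(x-j_1,y-j_2)\,\Omega_j .
\end{equation}
Here $u\ge0$ is a bounded, non-zero scalar function supported in $[0,1]^2$, and the $\Omega_j$ are bounded i.i.d.\ Hermitian matrices. Let $\mL$ be the real span of the support of their law. For a matrix $\Omega$, let $\Omega^0$ be its $N\times M$ submatrix from the first components of the blocks $h_\tau$ to those of the blocks $\bar h_\tau$.

\begin{theorem}\label{thm:anderson}
Suppose that the support of the law of $\Omega_j$ contains $0$ and that $I\in\mL$. Then, for all but countably many $E$,
\[
d(E)\le\min_{\Omega\in\mL}\dim\ker\Omega^0 .
\]
In particular, $d(E)=\iota$ if $\mL$ consists of all Hermitian matrices of the symmetry class. In that case the absolutely continuous multiplicity is $|M-N|$ in the general class and $2(M\bmod2)$ in the TRS class.
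\end{theorem}

Hypothesis \ref{hyp:reg} holds for \eqref{eq:anderson} if $\Omega_j$ has a bounded density on $\mL\ni I$ and $u>0$ on an open set. For the standard scalar model, no condition on the support is needed.

\begin{corollary}\label{cor:scalar}
Let $u$ be the indicator of $[0,1]^2$, and let the $\Omega_j$ be scalar, bounded, i.i.d.\ and not constant. For almost every $E$, almost surely, $g_L(E)\to M$ exponentially fast. Almost surely, the absolutely continuous multiplicity is $M+N$ almost everywhere.
\end{corollary}

\begin{remark}\label{rem:res}\rm
Resonant energies cannot be included in Theorem \ref{thm:fixed}(i). Take $H_0=h_\tau\oplus\bar h_\tau$ and $V_n=\omega_n(1+\frac12\sigma_1)\otimes I_2$, where $\sigma_1$ exchanges the blocks and the $\omega_n$ are independent and uniform in a small interval around $0$. Both hypotheses hold. At $E=0$ the zero modes decouple from the others, with transfer matrix $\exp(-is\sigma_3(1+\frac12\sigma_1))$, where $s=\omega_0+\dots+\omega_{L-1}$. Hence $g_L=(1+\frac13\sin^2(\frac{\sqrt3}2s))^{-1}\ge\frac34$, although $d(0)=0$.
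\end{remark}

We prove \eqref{eq:main} in two settings at once, each described by a probability measure $\lambda$ on energies.
\begin{itemize}
\item[(A)] Hypothesis \ref{hyp:erg} holds, and $\lambda$ is normalized Lebesgue measure on a compact interval $J$ inside a band.
\item[(B)] The hypotheses of Theorem \ref{thm:fixed}(i) or (ii) hold, and $\lambda$ is the point mass at the energy considered.
\end{itemize}
In both settings there are an integer $d$ and an admissible word $W_*$ such that, for $\lambda$-almost every $E$, the energy is regular for $W_*$ and
\[
d(E)=d=\dim\ker R_+(W_*,E).
\]
In setting (A), take a word that attains the minimum of $d(E)$ over the band, and use that $R_+(W_*,E)$ is meromorphic in $E$. We write $\bP=\lambda\otimes\Pm$, and $\bE$ for its expectation.

\section{Local bounds on the Green's function}\label{sec:green}

We begin with a form of the classical weak $L^1$ estimate; compare \cite{AENSS}.

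\begin{lemma}\label{lem:weak}
Let $A(w)$ be holomorphic for $\im w>0$ with values in $\fS_1$. Assume that $\im A(w)\ge0$, that $\|A(w)\|_1\le C_1/\im w$, and that $A$ has boundary values in norm almost everywhere on a bounded interval $J$. Then $\int_J\|A(s)\|^{1/2}ds\le C(J,C_1)$.
\end{lemma}
\begin{proof}
For $r>0$, let $f(w)=\log|\det(1-iA(w)/r)|$. We have
\[
(1-iA/r)^*(1-iA/r)\ge1+A^*A/r^2 .
\]
Hence $f\ge\frac12\log(1+\|A\|^2/r^2)$, and $f$ is non-negative and harmonic. Therefore
\[
\int f(s+i\eps)\frac{ds}{\pi(1+s^2)}\le f(i+i\eps)\le C_1/r .
\]
Fatou's lemma gives $|\{s\in J:\|A(s)\|>r\}|\le C/r$, and the claim follows.
\end{proof}

\subsection{Averaging over the energy}
\begin{proposition}\label{prop:energy}
For every $V\in\mB^\Zm$, the limit $\chi_jG_V(E+i0)\chi_k$ exists in norm for almost every $E$, and
\[
\int_J\|\chi_jG_V(E+i0)\chi_k\|^{1/2}dE\le C(J,\kappa),
\]
uniformly in $V$, $j$ and $k$.
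\end{proposition}
\begin{proof}
Let $H=H_0+V$, and let $P$ be its spectral projection on the $1$-neighborhood of $J$. If $\vt$ is a compactly supported cutoff equal to $1$ on cell $j$, then
\begin{equation}\label{eq:HS}
\chi_jP=\chi_j(H_0-i)^{-1}Y,\qquad Y=\vt P(H-i)P-(i\vt'\Sigma+\vt V)P .
\end{equation}
Since $Y$ is bounded, \eqref{eq:S4} gives $\|\chi_jP\|_4\le C$ for all $j$. It follows that $\|Y\|_4\le C$, and then that $\|\chi_jP\|_2\le C$.

Let $\chi$ be the indicator of the union of the cells $j$ and $k$. The function $A(z)=\chi P(H-z)^{-1}P\chi$ has boundary values almost everywhere. This is the Birman--\`Entina theorem: for $Z\in\fS_2$, the function $Z(H-z)^{-1}Z^*$ has almost everywhere boundary values in $\fS_2$ \cite[Chapter 6]{Yaf}. Lemma \ref{lem:weak} applies to $A$. The remainder $\chi(1-P)(H-z)^{-1}\chi$ is continuous up to $J$, with norm at most $1$.
\end{proof}

\subsection{Averaging over the disorder}
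Fix a non-threshold energy $E$ and assume Hypothesis \ref{hyp:reg}. We use unique continuation in the following form \cite{Car}, \cite[Section 2.3]{MS}. Let $V$ be bounded and local. If an $H^1_{\rm loc}$ solution of $(H_0+V-E)\psi=0$ on a connected open set vanishes on a non-empty open subset, then it vanishes identically. Indeed, after a constant change of basis and conjugation of half of the components, the equation gives $|\bar\partial\psi|\le C|\psi|$ locally.

\begin{lemma}\label{lem:ucp}
For each $\eps>0$ there are a constant $C$ and a finite rank orthogonal projection $\Pi$ on $L^2([0,1];\mK)$ with the following property. For every local $V$ with $\|V\|\le\kappa$, and every $\psi$ that is, locally in $y$, in the domain of $H_0$,
\[
\|\chi_0\psi\|\le\sum_{|j|\le1}\Big(\eps\|\chi_j\psi\|+C\|\chi_j(H_0+V-E)\psi\|\Big)+C\|\Pi u^{1/2}\chi_0\psi\| .
\]
\end{lemma}
\begin{proof}
Otherwise, take $C=n$ and $\Pi_n\to1$ strongly. We find counterexamples $V^n,\psi^n$ with $\sum_{|j|\le1}\|\chi_j\psi^n\|=1$. Then $\|\chi_0\psi^n\|>\eps$, while $\Pi_nu^{1/2}\chi_0\psi^n$ and the restriction of $(H_0+V^n-E)\psi^n$ to the three cells tend to $0$.

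For cutoffs $\vt$ supported in $(-1,2)$, the functions $\vt\psi^n$ are bounded in the domain of $H_0$. By \eqref{eq:S4}, a subsequence of $\psi^n$ converges in norm on compact subintervals of $(-1,2)$. We may assume that $V^n$ converges weakly to some $V$. The limit $\psi$ solves $(H_0+V-E)\psi=0$, with $\chi_0\psi\ne0$ and $u^{1/2}\chi_0\psi=0$. This contradicts unique continuation.
\end{proof}

We shall need to condition on a long piece of the slab. Set
\[
C_0=\sup_{j,k}\|\chi_jG_0\chi_k\|+2\|\chi_0F^*\|^2+1 .
\]
Call a word $W$ on $[c,e]$ {\em tame} if $E$ is regular for it and $\|\chi_jG_W\chi_k\|<C_0$ for all $j,k\in\{c-1,c,e-1,e\}$. This is an open condition.

\begin{proposition}\label{prop:disorder}
Consider a slab $[a,b]$ with i.i.d.\ cells. A proper subinterval $[c,e]$ may instead be occupied by a fixed tame local word $W$. Then $E$ is almost surely regular, and the Green's function $G$ of the slab satisfies
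\[
\E\|\chi_jG\chi_k\|^{1/2}\le C
\]
whenever each of $j,k$ is a random cell or an end cell of $W$. The constant is independent of $a,b,c,e,j,k$ and $W$.
\end{proposition}
\begin{proof}
Let $u_m$ and $\Pi_m$ be the translates of $u$ and $\Pi$ to cell $m$, and let $Q_m=\Pi_mu_m^{1/2}$. The value of $\eps$ in Lemma \ref{lem:ucp} is fixed in Step 2.

{\em Step 1: spectral averaging.} For random cells $m\neq n$, let $v=(u_m+u_n)^{1/2}$. For $m=n$, let $v=u_m^{1/2}$. Consider the potential $V'-wv^2$, where $V'$ is any Hermitian local potential on the slab and $\im w>0$. Suppose that $\psi=G_0\xi$ with $\xi=vf-(V'-wv^2)\psi$. Since $\im\langle\xi,G_0\xi\rangle\ge0$, we have
\[
\im\langle f,v\psi\rangle\ge\im w\,\|v\psi\|^2 .
\]
For $f=0$, this and unique continuation give $\psi=0$. So $E$ is regular for $\im w>0$. By the analytic Fredholm theorem, it is also regular for all real $w$ outside a discrete set. Hypothesis \ref{hyp:reg} now implies almost sure regularity.

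The same inequality shows that $A(w)=vG_{V'-wv^2}v$ satisfies $\im A\ge0$ and $\|A\|\le1/\im w$. Apply Lemma \ref{lem:weak} to its compression to the ranges of $\Pi_m$ and $\Pi_n$. We take for $-w$ the mean of the two coupling constants in Hypothesis \ref{hyp:reg}, and keep their difference fixed. This gives
\begin{equation}\label{eq:QGQ}
\E\|Q_mGQ_n^*\|^{1/2}\le C .
\end{equation}

{\em Step 2: removing the projections.} Let $\psi=Gf$, where $\|f\|=1$ and $f$ is supported in a random cell or an end cell of $W$. Number the random cells consecutively, skipping $W$. Let $x_i$ be the norm of $\psi$ on the $i$th of them, and let $q_i$ be the corresponding $\|Q_m\psi\|$. Set $x_i=q_i=0$ for indices out of range.

Each maximal interval of non-random cells carries the potential $0$ or $W$, and is bordered by at most two random cells, with numbers $i$ and $i+1$. Apply \eqref{eq:cut} with a cutoff equal to $1$ on that interval and falling to $0$ in the bordering cells. Tameness gives
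\begin{equation}\label{eq:frozen}
\|\chi_m\psi\|\le C_0\big(1+(1+2\kappa)(x_i+x_{i+1})\big)
\end{equation}
for every cell $m$ of the interval that is adjacent to a random cell or is an end cell of $W$.

Insert \eqref{eq:frozen} into Lemma \ref{lem:ucp}, with $\eps$ small in terms of $C_0$ and $\kappa$. We get
\[
x_i\le\tfrac18(x_{i-1}+x_i+x_{i+1})+C(1+q_i).
\]
Multiply by $2^{-|i-i_0|}$ and sum over $i$. The first term on the right contributes at most $5/8$ of the left side. Hence
\[
x_{i_0}\le C+C\sum_i2^{-|i-i_0|}q_i .
\]
By \eqref{eq:frozen}, a bound of the same form holds on the end cells of $W$.

The argument also applies to $G^*$, by the adjoint of the second identity in \eqref{eq:cut}. Use it first for $G$, and then for $G^*$ with sources in the range of $Q_i^*$. With random cells labelled by their numbers, we obtain
\[
\|\chi_jG\chi_k\|\le C+C\sum_{i,i'}2^{-|i-i_0|-|i'-i_1|}\|Q_iGQ_{i'}^*\|
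\]
for suitable $i_0$ and $i_1$. Take square roots and use \eqref{eq:QGQ}.
\end{proof}

\section{Construction of opaque slabs}\label{sec:opaque}

\begin{proposition}\label{prop:inf}
In settings (A) and (B), the infimum of $\int g(W,E)\,d\lambda(E)$ over admissible words is $d$.
\end{proposition}
The infimum is at least $d$ by definition. We prove the reverse inequality first when $\lambda$-almost every energy is non-resonant, and then under the assumptions of Theorem \ref{thm:fixed}(ii).

\subsection{Non-resonant energies}
Let $W$ be admissible. Let $E$ be non-resonant and regular for $W$ and $W_*$. Write $T_\pm,R_\pm$ for the scattering coefficients of $W$, and $R_*$ for $R_+(W_*)$. Let $W^{(n)}$ be the sum of $W$ and the translate of $W_*$ by $n$. It is admissible for large $n$. For $\mU\in\Tm$, set
\[
\rho=\mU R_*\mU,\qquad f(\mU)=R_++T_-\rho(1-R_-\rho)^{-1}T_+ .
\]

Suppose that $U^n\to\mU$ along a subsequence and that $1-R_-\rho$ is invertible. We claim that $E$ is eventually regular for $W^{(n)}$ and that $R_+(W^{(n)})\to f(\mU)$. By \eqref{eq:G0}, the blocks of $G_0$ between the two slabs converge in norm to $iF_\pm^*\mU F_\pm$. In the limiting Fredholm equation, eliminate the sources on each slab with its operator $\Theta$. What remains is the system
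\[
\alpha=T_+a+R_-\beta,\qquad\beta=\rho\alpha
\]
for the amplitudes between the slabs, where $a$ is the incoming amplitude. It has a unique solution, and the reflected amplitude is $R_+a+T_-\beta$. This proves the claim, and also shows that $\|f(\mU)\|\le1$.

Replacing $\mU$ by $w^{1/2}\mU$ replaces $\rho$ by $w\rho$. As a function of $w$, the matrix $f$ is rational and holomorphic in the unit disk. It is bounded on the unit circle outside the finitely many zeros of $\det(1-wR_-\rho)$, so it has no pole there. Parseval's identity gives
\[
\int_\Tm\|f\|_2^2\,d\mU\ \ge\ \|R_+\|_2^2+\Delta,\qquad
\Delta:=\sum_{j=0}^{p-1}\int_\Tm\|T_-\rho(R_-\rho)^jT_+\|_2^2\,d\mU .
\]
The set where $1-R_-\rho$ is singular is closed and has Haar measure zero. Since $0\le g\le p$, equidistribution yields
\begin{equation}\label{eq:drop}
\lim_{k\to\infty}\frac1k\sum_{n\le k}g(W^{(n)},E)\le g(W,E)-\Delta ,
\end{equation}
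where the finitely many $n$ for which the slabs overlap are omitted. The next lemma describes when the decrease $\Delta$ vanishes.

\begin{lemma}\label{lem:rank}
Let $S$ be any unitary matrix, with blocks $T_\pm,R_\pm$. If $T_-\rho(R_-\rho)^jT_+=0$ for $0\le j<p$, then $\rank T_+\le\dim\ker\rho$.
\end{lemma}
\begin{proof}
Let $Z$ be the smallest subspace that contains $\ran T_+$ and is invariant under $R_-\rho$. By the Cayley--Hamilton theorem, $\rho Z\subset\ker T_-$. Unitarity gives
\[
R_-^*R_-+T_-^*T_-=1,\qquad T_+^*R_-+R_+^*T_-=0 .
\]
So $R_-$ is isometric on $\ker T_-$ and maps it into $(\ran T_+)^\perp$. Thus $R_-\rho$ maps $Z$ into $Z\ominus\ran T_+$. Its kernel in $Z$ has dimension at least $\rank T_+$, and is contained in $\ker\rho$.
\end{proof}

For fixed $E$, the quantity $\Delta$ is a continuous function of $S$ on the unitary group. We have $\dim\ker\rho=d$ and $g\le\rank T_+$. By the lemma and compactness, $\Delta\to0$ therefore forces $\limsup g\le d$.

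Now integrate \eqref{eq:drop} with respect to $\lambda$, using dominated convergence. Along a minimizing sequence of admissible words, we get $\int\Delta\,d\lambda\to0$. Along a subsequence, $\Delta\to0$ and hence $g\to d$ for $\lambda$-almost every $E$. This proves the proposition in this case. In setting (B), the minimizing words are eventually regular if $d<p$, since $g(W_*,E)<p$. If $d=p$, the word $W_*$ itself attains the infimum.

\subsection{All non-threshold energies}
Assume the support condition of Theorem \ref{thm:fixed}(ii). Choose a Hermitian matrix $\Omega=A\otimes I_2$ of the symmetry class that only couples blocks $h_\tau$ to blocks $\bar h_\tau$ and satisfies $\dim\ker\Omega^0=\iota$. This is possible because $\Omega^0$ is an arbitrary matrix in the general class, and an arbitrary antisymmetric matrix in the TRS class. Consider
\[
W(y)=\eps\Big(\cos(2Ey)\,\Omega+\sum_{\eta>0\text{ open}}\cos(2\zeta_\eta y)\,I\Big),\qquad0\le y\le\lceil s/\eps\rceil .
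\]
For small $\eps$, this word is admissible. It commutes with $K$, and $1+WG_0^{\rm ev}$ is invertible. On the propagating modes, $\psi=\Phi a$ solves $\mathsf Ja'=-i\Phi^*W\Phi a$. This equation conserves $a^*\mathsf Ja$, so it has no purely outgoing solution, and $E$ is regular.

The numbers $|\zeta_\eta|$ are distinct, and non-zero for $\eta>0$. By \eqref{eq:modes}, the mean value in $y$ of $\Phi^*W\Phi/\eps$ is therefore
\[
\bar W=\begin{pmatrix}0&Y^*\\Y&0\end{pmatrix},
\]
where $Y$ is block diagonal in $\eta$. Its blocks are $\eta/(2\zeta_\eta)$ times the identity for $\eta>0$, and a non-zero multiple of $\Omega^0$ for $\eta=0$. Hence $\dim\ker Y=\iota$.

By first order averaging, the transfer matrix tends to $\exp(-is\mathsf J\bar W)$ as $\eps\to0$. Thus $g\to\Tr\cosh^{-2}(s\sqrt{Y^*Y})$, which tends to $\iota$ as $s\to\infty$. Since $\iota\le d\le g$, this proves that $d=\iota$ and completes the proof of Proposition \ref{prop:inf}.

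\subsection{Including the evanescent modes}
We write $\Lambda$ for the exterior power of order $d+1$. Thus $\|\Lambda A\|$ is the product of the $d+1$ largest singular values of $A$. For an admissible word, $d$ singular values of $T_+$ equal $1$. Hence
\begin{equation}\label{eq:wedge}
\|\Lambda T_+\|^2\le g-d\le p\,\|\Lambda T_+\|^2 .
\end{equation}

\begin{proposition}\label{prop:barrier}
For every $0<\delta<1$ there is an open set $\mW$ of words of a fixed length, with positive probability, such that
\[
\lambda\{E:\ E\text{ is regular and }\|\Lambda t\|<\delta\}>1-\delta
\]
for the end-to-end operator $t$ of every word in $\mW$. In setting (B), these words are tame.
\end{proposition}
\begin{proof}
Let $E$ be regular for an admissible word $W$. Consider the admissible word $0^nW0^n$, placed on $[c,e]$. By \eqref{eq:G0}, as $n\to\infty$,
\[
t=i\chi_{e-1}F_+^*T_+F_+\chi_c+o(1).
\]
Similarly, for $j,k\in\{c-1,c,e-1,e\}$, the operator $\chi_j(G_W-G_0)\chi_k$ equals $i\chi_jF^*ZF\chi_k+o(1)$, where $Z$ is a block of $S-1$. So the padded word is tame for large $n$. By \eqref{eq:wedge}, $\limsup_n\|\Lambda t\|\le C(g-d)^{1/2}$, with $C$ independent of $W$ and of $E\in J$.

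Choose $W$ by Proposition \ref{prop:inf}, and then choose $n$ large. The required inequality holds for this word. It persists in a neighborhood, by continuity in the word and Fatou's lemma.
\end{proof}

\section{Long slabs}\label{sec:long}

Set $X(a,b)=\log\|\Lambda t(a,b)\|$. By \eqref{eq:split},
\begin{equation}\label{eq:sub}
X(a,b)\le X(a,c)+X(c,b)+\mathsf h(a,c,b),\qquad \mathsf h(a,c,b)=(d+1)\log^+\|\chi_cG_{[a,b]}\chi_{c-1}\| .
\end{equation}
By Propositions \ref{prop:energy} and \ref{prop:disorder}, the variables $\mathsf h$ and $X^+$ have an exponential moment under $\bP$ that is bounded uniformly in $a,b,c$.

\subsection{Convergence in probability}
We first show that
\begin{equation}\label{eq:prob}
X(0,L)\to-\infty\quad\text{in $\bP$-probability}.
\end{equation}
Fix $r>1$, and take $\delta$ and $\mW$ as in Proposition \ref{prop:barrier}. Suppose that $V_{[c,e]}\in\mW$ with $0<c$ and $e<L$. Then \eqref{eq:insert} gives
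\begin{equation}\label{eq:bar}
\|\Lambda t(0,L)\|\le\|\chi_{L-1}G_{[c,L]}\chi_{e-1}\|^{d+1}\,\|\Lambda t(c,e)\|\,\|\chi_cG_{[0,L]}\chi_0\|^{d+1}.
\end{equation}
Let $Z$ be the event $\|\Lambda t(0,L)\|>\delta r^{2d+2}$.

In setting (A), ergodicity provides such an interval $[c,e]$ with probability tending to $1$. For each such realization, \eqref{eq:bar} and Proposition \ref{prop:energy} bound the $\lambda$-measure of $Z$ by $\delta+Cr^{-1/2}$.

In setting (B), choose $k$ disjoint intervals of the length of the words of $\mW$ in the interior of the slab, with $k\to\infty$ as $L\to\infty$. Let $A_i$ be the event that the $i$th interval carries a word of $\mW$. These events are independent and have the same probability $\pi_0>0$. The variable $(k\pi_0)^{-1}\sum_i1_{A_i}$ has mean $1$ and variance at most $(k\pi_0)^{-1}$. Hence
\[
\Pm(Z)\le\frac1k\sum_i\Pm(Z\,|\,A_i)+(k\pi_0)^{-1/2}.
\]
By \eqref{eq:bar} and Proposition \ref{prop:disorder}, each conditional probability is at most $Cr^{-1/2}$.

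In both settings, $\limsup_L\bP(Z)\le\delta+Cr^{-1/2}$, with $C$ independent of $\delta$. Taking $r$ large and then $\delta$ small proves \eqref{eq:prob}.

\subsection{Exponential decay}
Let $\mathsf S$ be the shift by one cell, which preserves $\bP$. By the Borel--Cantelli lemma, almost surely, all the variables $\mathsf h$ and $X^+$ with arguments in $[0,L]$ are $O(\log L)$.

Fix $\ell\ge2$ and write $L=m\ell+\ell'$ with $2\le\ell'<\ell+2$. Use \eqref{eq:sub} to cut $[0,L]$ at $m\ell$ and along the binary expansion of $m$, largest block first. This takes $O(\log L)$ cuts. Then bisect each block repeatedly down to length $\ell$. With $\mathsf h_j=\mathsf h(0,2^j\ell,2^{j+1}\ell)$, we find
\[
X(0,L)\le\sum_{i<m}X(0,\ell)\circ\mathsf S^{i\ell}+\sum_{j\ge0}\ \sum_{i<\lfloor m2^{-j-1}\rfloor}\mathsf h_j\circ\mathsf S^{i2^{j+1}\ell}+O(\log^2L).
\]
The double sum is at most $m\xi$, where $\xi=\sum_j2^{-j-1}\mathsf h_j^*$ and $\mathsf h_j^*$ is the ergodic maximal function of $\mathsf h_j$ for $\mathsf S^{2^{j+1}\ell}$. The $L^2$ maximal inequality gives $\bE\,\xi\le C$, independently of $\ell$.

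Let $\Gamma=\limsup_LX(0,L)/L$. Write $[\,\cdot\,]$ for the Birkhoff limit under $\mathsf S^\ell$. For every $r>0$,
\[
\ell\,\Gamma\le[X^+(0,\ell)]+\xi-r\big(1-[1_{X(0,\ell)>-r}]\big).
\]
Markov's inequality gives
\[
\bP(\Gamma\ge0)\le C/r+2\,\bP(X(0,\ell)>-r).
\]
Let $\ell\to\infty$, using \eqref{eq:prob}, and then let $r\to\infty$. We conclude that $\Gamma<0$ almost surely.

By \eqref{eq:sub}, $\Gamma\le\Gamma\circ\mathsf S^k$ for $k=2,3$. The two sides have the same law, so they are equal almost surely. Hence $\Gamma$ is shift invariant, and by ergodicity it depends only on $E$. We have proved that, $\bP$-almost surely,
\begin{equation}\label{eq:decay}
\limsup_{L\to\infty}\frac1L\log\|\Lambda t(0,L)\|=\Gamma(E)<0 .
\end{equation}
The words $V_{[0,L]}$ are almost surely admissible and regular. So \eqref{eq:Tt}, \eqref{eq:wedge} and \eqref{eq:decay} give \eqref{eq:main}. This proves Theorem \ref{thm:fixed} and, on exhausting the bands by intervals $J$, the first part of Theorem \ref{thm:main}.

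\subsection{Absolutely continuous spectrum}
We work in setting (A), with $H=H_0+V$ and $G=G_V(E+i0)$. Let $\chi^j$ be the indicator of $|y|\le j$. The absolutely continuous part of the spectral measure of $H$, compressed by $\chi^j$, has density
\[
\varrho_j(E)=\pi^{-1}\im\chi^jG\chi^j .
\]
The absolutely continuous multiplicity is $\sup_j\rank\varrho_j(E)$. By unitarity, $R_+$ and $R_-$ have the same rank. So the analogue of $d$ for the opposite direction is $d'=d-(M-N)$. We must show that the multiplicity is $k=d+d'$.

\medskip
{\bf Upper bound.} For $L\ge j$, let $A_+=\chi_LG\chi^j$ and $A_-=\chi_{-L-1}G\chi^j$. Integrating by parts against a cutoff gives the current balance
\[
2\pi\varrho_j=A_+^*\Sigma A_+-A_-^*\Sigma A_- .
\]
By conservation of current, each of the two terms is independent of $L$.

Apply \eqref{eq:insert} with $V'=V_{[j,\infty)}$ and $V''=V_{[j,L]}$. It writes $A_+$ as $t(j,L)$ multiplied by two Green's function factors. One factor does not depend on $L$. The other is $O(L^3)$ almost surely, by Proposition \ref{prop:energy} and the Borel--Cantelli lemma. Thus \eqref{eq:decay} gives $\Lambda A_+\to0$, and so $\rank A_+^*\Sigma A_+\le d$. The reflection $y\to-y$ gives the bound $d'$ for the other term. Hence $\rank\varrho_j\le k$.

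\medskip
{\bf Lower bound.} Assume $k\ge1$, and let $H_L=H_0+V_{[-L,L]}$. Its spectral density compressed by $\chi_0$ is $\varrho^L=(2\pi)^{-1}\chi_0\Psi\Psi^*\chi_0$. By the proof of Proposition \ref{prop:energy}, $\int\Tr\varrho^L\,d\lambda\le C$.

The space $\ker R_+\oplus\ker R_-$ has dimension at least $k$. On this space, the current form $\Psi^*\chi_0\Sigma\Psi$ equals $\mathsf J$, as one sees by evaluating the current at $y\to+\infty$. Hence $\|a\|\le\|\chi_0\Psi\|\,\|\chi_0\Psi a\|$ for $a$ in this space.

Fix $\eps>0$. Outside a set of $\lambda$-measure $\eps$, we have $\|\chi_0\Psi\|^2\le C/\eps$, and so $\varrho^L$ has $k$ eigenvalues at least $c\eps$. There are therefore measurable orthogonal projections $P_L(E)$, of rank $k$ or $0$, such that
\[
\varrho^L\ge c\eps P_L,\qquad\int\Tr P_L\,d\lambda\ge k(1-\eps).
\]
Let $\bar P$ be a weak-$*$ limit point of the $P_L$. Then $0\le\bar P\le1$ and $\Tr\bar P\le k$.

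No trace is lost in this limit. Indeed, for finite rank projections $\Pi\to1$, \eqref{eq:HS} gives
\[
\int\Tr\big((1-\Pi)\varrho^L\big)\,d\lambda\le C\|(1-\Pi)\chi_0(H_0-i)^{-1}\|_4^2\to0,
\]
uniformly in $L$. Thus $\int\Tr\bar P\,d\lambda\ge k(1-\eps)$. Outside a set of measure $k\eps$, we have $\Tr\bar P>k-1$, and hence $\rank\bar P\ge k$.

Finally, $H_L\to H$ in the strong resolvent sense. So the spectral measure of $H$ compressed by $\chi_0$ dominates $c\eps\bar P(E)\,dE$ on $J$. Letting $\eps\to0$ shows that the multiplicity is at least $k$ almost everywhere. This completes the proof of Theorem \ref{thm:main}.

\section{Anderson potentials}\label{sec:anderson}

The idea is that a site far from the interface is a weak scatterer, whatever the size of $\Omega_j$.

\begin{proof}[Proof of Theorem \ref{thm:anderson}]
Fix a band. For a propagating mode $l$ with profile $(\nu_l,\mu_l)$, where $\mu_l=0$ for zero modes, define
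\[
w_{l,j}(y)=\int u(x-j,y)\big(\nu_l^2+\mu_l^2\big)(x)\,dx,\qquad\beta_{l,j}^2=\int_0^1w_{l,j}\,dy>0 .
\]
Along a subsequence $j\to\infty$ that does not depend on $E$, the probability measures $\beta_{l,j}^{-2}w_{l,j}\,dy$ converge weakly on $[0,1]$. Let $\omega_l(\xi)$ be the integral of $e^{i\xi y}$ against the limit. This function is entire, and $\omega_l(0)=1$. So all but countably many $E$ in the band are non-resonant and satisfy $\omega_l(2\zeta_l)\ne0$ for every $l$. Fix such an $E$.

Let $D_j={\rm Diag}(\beta_{l,j}^{-1})$, acting on $\Cm^p$ or $\Cm^q$. The linear maps
\[
\rho_j(\Omega)=D_j\Big(\int u(x-j,y)\,\Phi_-^*\Omega\,\Phi_+\,dxdy\Big)D_j
\]
are bounded in $j$, by the Cauchy--Schwarz inequality. Along a further subsequence, they converge to a linear map $\rho$. By \eqref{eq:modes}, its diagonal blocks satisfy
\[
\rho(I)_{\eta\eta}={\rm Diag}\Big(\frac{\eta}{2\zeta_\eta}\,\omega_l(2\zeta_\eta)\Big)\quad(\eta>0),\qquad\rho(\Omega)_{00}=\omega_0(2E)\,\Omega^0 .
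\]

Let $r=\min_{\Omega\in\mL}\dim\ker\Omega^0$. Consider the complex span of the matrices $\mU\rho(\Omega)\mU$, with $\mU\in\Tm$ and $\Omega$ in the support of the law of $\Omega_j$. Integrating against $\bar w_\eta^2$ shows that it contains each diagonal block $\rho(\Omega)_{\eta\eta}$ with $\Omega\in\mL$. It therefore contains a matrix $\sum_ic_i\,\mU_i\rho(\Omega_i)\mU_i$ of rank $p-r$.

A non-zero minor is a polynomial in the $c_i$, so we may take the $c_i$ to be positive integers and keep the rank at least $p-r$. Approximate each of the $c_i$ copies of $\mU_i$ by powers $U^n$ with distinct exponents. We obtain a finite set $\mathcal F\subset\Zm$ and matrices $\Omega_n$ in the support such that
\[
\rank\sum_{n\in\mathcal F}U^n\rho(\Omega_n)U^n\ge p-r .
\]

The word $W_j=\sum_{n\in\mathcal F}u(x-j,y-n)\Omega_n$ is admissible. Write it as $v_j\Omega(y)v_j$, where $v_j=\sum_{n\in\mathcal F}u^{1/2}(x-j,y-n)$ and $\Omega(y)=\Omega_n$ in cell $n$. The operators $v_j$ tend strongly to $0$ and $G_0$ is compact on the slab, so $\|v_jG_0v_j\|\to0$. Hence $E$ is regular for large $j$, and $\Theta=v_j(\Omega(y)+o(1))v_j$. Since $\|v_j\varphi_l^\pm\|\le C\beta_{l,j}$, it follows that
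\[
iD_jR_+(W_j)D_j\longrightarrow\sum_{n\in\mathcal F}U^n\rho(\Omega_n)U^n .
\]
Thus $\dim\ker R_+(W_j)\le r$ for some $j$, which proves that $d(E)\le r$.

If $\mL$ is the whole symmetry class, then $r=\iota$, as noted in Section \ref{sec:opaque}. Theorem \ref{thm:main} then gives the multiplicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
A scalar potential does not couple the blocks, and each block $h_\tau$ has a reflectionless channel. So $\dim\ker R_+\ge M$ for every word.

Choose $s$ in the support of the law of $\Omega_j$. Theorem \ref{thm:anderson} applies to $V-s$ and gives $d=M$ almost everywhere. The statement on the spectrum follows by shifting the energy.

For the conductance, apply \eqref{eq:insert} to $V_{[0,L]}$ with $c=1$ and $e=L-1$. Let $V'$ equal $s$ for $y<1$, and let $V''$ equal $s$ outside $[1,L-1]$. The middle factor is the operator $t(1,L-1)$ for the potential $V-s$ at the energy $E-s$, so \eqref{eq:decay} applies to it. The outer factors are $O(L^3)$ almost surely, by Proposition \ref{prop:energy} and the Borel--Cantelli lemma. We conclude with \eqref{eq:Tt} and \eqref{eq:wedge}.
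\end{proof}

\section{Conclusions}

When the potential may vanish on long stretches, the conductance of a long slab is quantized at almost every energy. Its limit is the smallest number of reflectionless channels of a finite admissible slab, and the convergence is exponential. For Anderson potentials that span their symmetry class, this number is the $\Zm$ or $\Zm_2$ index. The topological lower bounds on the conductance and on the absolutely continuous multiplicity are then attained, at every strength of the disorder.

Several questions are not settled here. For singular distributions, we obtain almost every energy; we do not prove that the exceptional set is countable. The rate $\gamma(E)$ is not explicit, unbounded potentials are not treated, and we make no claim about the singular spectrum. Finally, our results give $\|R_+\|_2^2\to p-d(E)$, but not the law of the individual reflection coefficients, which \cite{Bal} computes for three modes in the diffusion limit.

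\end{document}
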